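\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathbb K}
\newcommand{\X}{\mathbb X}
\newcommand{\bS}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Relatively biexact group von Neumann algebras]{A short proof of the
structure theorem for relatively biexact group von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

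\begin{abstract}
Ding and Kunnawalkam Elayavalli proved that if a countable group $\Gamma$ is
biexact relative to finitely many almost malnormal subgroups $\Lambda_i$, then
every von Neumann subalgebra of $L\Gamma$ splits into a properly proximal part
and parts that are amenable relative to the $L\Lambda_i$. We give a short proof
of this theorem and of the upgrading theorem for mixing subalgebras behind it.
Earlier proofs of the upgrading theorem take place in a normal bidual of
$\B(L^2M)$. Ours stays in $\B(L^2M)$. It rests on one construction with
quasicentral approximate units, together with Arveson's theorem on limits of
liftable maps.
\end{abstract}

\maketitle

\section{Introduction}

The small at infinity compactification of a group, which underlies Ozawa's
theory of biexactness \cite[Chapter 15]{BO08}, was extended to tracial von
Neumann algebras by Ding, Kunnawalkam Elayavalli and Peterson \cite{DKEP23}.
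For $T\in\B(L^2M)$ put
$\|T\|_{\infty,1}=\sup_{x,y\in(M)_1}|\langle T\hat x,\hat y\rangle|$, and let
$\K^{\infty,1}(M)\subset\B(L^2M)$ be the closure of the compact operators in
this norm. The compactification is the operator system
\[
\bS(M)=\{T\in\B(L^2M)\mid [T,JxJ]\in\K^{\infty,1}(M)\text{ for all }x\in M\}.
\]
One calls $M$ \emph{properly proximal} when no $M$-central state on $\bS(M)$ is
normal on $M$. This extends the notion introduced for groups in \cite{BIP21}.

Geometric information often controls only part of the boundary. To record this,
one enlarges the compact operators to a boundary piece $\X$, such as the one
generated by subalgebras $M_1,\dots,M_n$. This gives a larger operator system
$\bS_\X(M)$ and a notion of proper proximality relative to $\X$
(Section~\ref{sec:pieces}). In \cite{DKE24}, Ding and Kunnawalkam Elayavalli
showed how to pass from the relative notion to the absolute one when the $M_i$
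are mixing. We reprove their upgrading theorem in the following form.

\begin{thm}\label{thm:upgrade}
Let $M$ be a tracial von Neumann algebra with separable predual, let
$M_1,\dots,M_n\subset M$ be mixing subalgebras, and let $\X$ be the associated
boundary piece. If $A\subset pMp$ is properly proximal relative to $\X$ inside
$M$, then $p=f_0+f_1+\dots+f_n$ for projections $f_0\in\cZ(A)$ and
$f_1,\dots,f_n\in\cZ(A'\cap pMp)$ such that $Af_0$ is properly proximal and
$Af_i$ is amenable relative to $M_i$ inside $M$ for $1\le i\le n$.
\end{thm}

This contains \cite[Theorem 1.1]{DKE24}, where the algebras are also assumed
diffuse, the Jones projections commute, and each inclusion has a bounded
Pimsner--Popa basis (separability is part of that last hypothesis). Toyosawa and
Yang removed these extra assumptions in \cite[Theorem 5.14]{TY25}. The main
result of \cite{DKE24}, from which its applications to free products are drawn,
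is the following structure theorem.

\begin{thm}[{\cite[Theorem 1.2]{DKE24}}]\label{thm:main}
Let $\Gamma$ be a countable group that is biexact relative to almost malnormal
subgroups $\Lambda_1,\dots,\Lambda_n$, and let $A\subset L\Gamma$ be a von
Neumann subalgebra. There are a projection $p\in\cZ(A)$ and projections
$p_i\in\cZ((Ap)'\cap pL\Gamma p)$ with $p_1+\dots+p_n=p$ such that $Ap^\perp$ is
properly proximal and each $Ap_i$ is amenable relative to $L\Lambda_i$ inside
$L\Gamma$.
\end{thm}

What is new here is the proof. The upgrading arguments of \cite{DKE24} and of
its refinements \cite{TY25,KEY26} take place in the normal bidual
$(\B(L^2M)^\sharp_J)^*$, which comes from Magajna's theory of operator
bimodules. One first transfers the problem to a bidual version of $\bS(M)$; for
proper proximality this is \cite[Lemma 8.5]{DKEP23}. One then identifies the
support projections of the boundary pieces, and maps the basic constructions
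$\langle M,e_{M_i}\rangle$ into the corresponding corners.

We need none of these steps, because we ask for less. It is enough to have maps
into $\B(L^2M)$ that respect \emph{countably many} unitaries of $M$, up to
compact errors. Quasicentral approximate units give an explicit approximate
solution of this problem, and Arveson's theorem turns it into an exact one
(Proposition~\ref{prop:maps}). We compose a central state on $\bS(M)$ with these
maps and let the countable set grow. In the limit we obtain finitely many
positive functionals whose sum on $M$ is the original state, so they are
automatically normal on $M$.

Several ingredients come from earlier work. The use of mixing to recognize the
basic construction modulo compact operators is the key idea of \cite{DKE24}.
Compactness as a map from $M$ to $L^2M$, and the use of Grothendieck's
inequality to study it, come from Ozawa \cite{Oza10} and \cite{DKEP23}.
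Proposition~\ref{prop:biexact} is the argument of Boutonnet and Carderi
\cite{BC15}, as adapted in \cite{DKEP23,DKE24}. It is the only place where a
second dual appears, and all it needs to know is that a nuclear C$^*$-algebra
has an injective one. No result of \cite{DKEP23,DKE24,TY25,KEY26} is assumed.

\section{Preliminaries}

Throughout, $(M,\tau)$ is a tracial von Neumann algebra with separable predual
and unit ball $(M)_1$. Subalgebras called $N$ or $M_i$ are unital, and
$A\subset pMp$ is a von Neumann subalgebra with unit $p\neq0$. The zero algebra
counts as properly proximal and as relatively amenable.

\subsection{The basic construction}

Let $N\subset M$ have trace preserving expectation $E_N$ and Jones projection
$e_N$. The algebra $\langle M,e_N\rangle$ has a trace with
$\Tr(xe_Ny)=\tau(xy)$. It acts on $L^2\langle M,e_N\rangle$ by left
multiplication, and this action commutes with right multiplication by $M$. For
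$u,w\in\cU(M)$ put $\pi_N(u,w)\xi=u\xi w^*$, and define
$v_N\colon L^2M\to L^2\langle M,e_N\rangle$ by $v_N\hat x=E_N(x)e_N$. For
$a,b\in N$ we have $\Tr(e_Nb^*uae_Nw^*)=\tau(b^*E_N(u)aE_N(w)^*)$. Hence
\begin{equation}\label{eq:v}
v_N^*\pi_N(u,w)v_N=E_N(u)\,JE_N(w)J\,e_N .
\end{equation}

\subsection{Relative amenability}\label{sec:relamen}

\begin{defn}
Let $M\subset\cS\subset\B(L^2M)$ be an operator system that is an $M$-bimodule.
An \emph{$A$-state} on $\cS$ is a state $\varphi$ which is normal on $M$, has
$\varphi(p)=1$, and is $A$-central: $\varphi(aT)=\varphi(Ta)$ for $a\in A$ and
$T\in\cS$.
\end{defn}

By \cite[Theorem 2.1]{OP10}, applied to $A\oplus\mathbb C(1-p)$, the algebra $A$
is amenable relative to $N$ inside $M$ if and only if $\langle M,e_N\rangle$
has an $A$-state that is faithful on $\cZ(A'\cap pMp)$.

\subsection{Mixing subalgebras}

We call $N\subset M$ \emph{mixing} if $\|E_N(xa_ky)\|_2\to0$ for all
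$x,y\in M\ominus N$ and all bounded weakly null sequences $(a_k)$ in $N$. The
definition in \cite{DKE24} tests only unitaries, and is applied there to diffuse
$N$. The next lemma shows that this makes no difference. Both of its parts are
known; see \cite[Theorem 5.9]{DKEP23} and \cite[Proposition 2.4]{BC17}.

\begin{lem}\label{lem:mixing}
\textup{(1)} If $N$ is diffuse, it suffices to test mixing on sequences of
unitaries.

\textup{(2)} If $\Lambda<\Gamma$ is almost malnormal, meaning that
$\Lambda\cap s\Lambda s^{-1}$ is finite for all $s\notin\Lambda$, then
$L\Lambda\subset L\Gamma$ is mixing.
\end{lem}

\begin{proof}
(1) We may assume that the $a_k$ are self-adjoint contractions. A masa of $N$
containing $a_k$ is diffuse, so it contains a weakly null sequence of
self-adjoint unitaries. Picking $w_k$ far along that sequence, we arrange that
$w_k(1-a_k^2)^{1/2}\to0$ weakly. The unitaries $u_k=a_k+iw_k(1-a_k^2)^{1/2}$ are
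then weakly null, and $2a_k=u_k+u_k^*$.

(2) Let $s,t\notin\Lambda$. If $h,h'\in\Lambda$ and $sht,sh't\in\Lambda$, then
$sh{h'}^{-1}s^{-1}\in\Lambda\cap s\Lambda s^{-1}$. So only finitely many
$h\in\Lambda$ have $sht\in\Lambda$, which settles the case $x=\lambda_s$,
$y=\lambda_t$. In general, approximate first $x$ and then $y$ in $\|\cdot\|_2$.
\end{proof}

\subsection{Lifting completely positive maps}

We use the following two results from \cite[Theorems 1 and 6]{Arv77}; see also
\cite[Section 1.2 and Appendix C]{BO08}.

\begin{thm}[Arveson]\label{thm:arveson}
Let $\cK$ be a closed two-sided ideal in a unital C$^*$-algebra $\cE$.
\begin{enumerate}
\item $\cK$ has an approximate unit $(u_\alpha)$ of positive contractions that
is \emph{quasicentral}: $\|[u_\alpha,c]\|\to0$ for all $c\in\cE$. If $\cE$ is
separable, it may be taken to be a sequence.
\item Let $F$ be a separable operator system. The set of u.c.p.\ maps
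$F\to\cE/\cK$ that lift to u.c.p.\ maps $F\to\cE$ is closed in the point-norm
topology.
\end{enumerate}
\end{thm}

\section{Boundary pieces and proper proximality}

Fix subalgebras $M_1,\dots,M_n\subset M$, with $n\geq1$. We write $e_i$, $E_i$,
$\pi_i$, $v_i$ for $e_{M_i}$, $E_{M_i}$, $\pi_{M_i}$, $v_{M_i}$, and we put
$\pi_0(u,w)=uJwJ$. Thus $\pi_0,\dots,\pi_n$ are unitary representations of
$\cU(M)\times\cU(M)$ on $\cH_0=L^2M$ and $\cH_i=L^2\langle M,e_i\rangle$.

\subsection{The boundary piece of a family of subalgebras}\label{sec:pieces}

Let $L$ be the closed left ideal of $\B(L^2M)$ generated by the operators
$e_ixJyJ$, where $x,y\in M$ and $1\le i\le n$. The boundary piece associated
with the $M_i$ is $\X=L\cap L^*$, the hereditary C$^*$-subalgebra generated by
these operators. It is a bimodule over $M$ and over $JMJ$. Let
$\K^{\infty,1}_\X(M)$ be its $\|\cdot\|_{\infty,1}$-closure in $\B(L^2M)$, and
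put
\[
\bS_\X(M)=\{T\in\B(L^2M)\mid[T,JxJ]\in\K^{\infty,1}_\X(M)\text{ for all }x\in M\}.
\]
This is a norm closed operator system and $M$-bimodule containing $M$ and $\X$.
We say that $A$ is \emph{properly proximal relative to $\X$ inside $M$} if
$\bS_\X(M)$ has no $A$-state.

For a projection $q\in M$ write $P_q=qJqJ$. Directly from the definition of the
norm,
\begin{equation}\label{eq:est}
\|[T,JxJ]\|_{\infty,1}\le2\|T\|\|x\|_2,\qquad
\|T-P_qTP_q\|_{\infty,1}\le4\|T\|\|1-q\|_2 .
\end{equation}
By the first inequality, membership in $\bS(M)$ or $\bS_\X(M)$ need only be
checked for $x$ in a group of unitaries that generates $M$.

The following lemma is a form of the description of $\K_\X^{\infty,1}(M)$ in
\cite{DKEP23}. It can be avoided in the proof of Theorem~\ref{thm:main}; see
Remark~\ref{rem:noGT}.

\begin{lem}\label{lem:GT}
If $K\in\K^{\infty,1}_\X(M)$, there are projections $q_m\in M$ with
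$\tau(q_m)\to1$ and $P_{q_m}KP_{q_m}\in\X$.
\end{lem}

\begin{proof}
Choose $K_j\in\X$ with $\|K-K_j\|_{\infty,1}\le4^{-j}$. The noncommutative
Grothendieck inequality for separately normal forms
\cite[Theorem 1.1 and Proposition 2.3]{Haa85} gives $h_j\in L^1(M)_+$, the
density of a sum of four normal states, such that for $x,y\in M$,
\[
|\langle(K-K_j)\hat x,\hat y\rangle|\le
4^{-j}\,\tau\big(h_j(x^*x+xx^*)\big)^{1/2}\,\tau\big(h_j(y^*y+yy^*)\big)^{1/2}.
\]
Let $q_m=\bigwedge_{j\ge m}1_{[0,2^j]}(h_j)$, so that
$\tau(1-q_m)\le\sum_{j\ge m}4\cdot2^{-j}$. Taking $x,y\in q_mMq_m$ gives
$\|P_{q_m}(K-K_j)P_{q_m}\|\le2^{1-j}$ for $j\ge m$. Now let $j\to\infty$.
\end{proof}

\subsection{Negligible operators}

Put $\cE=C^*(M,JMJ,e_1,\dots,e_n)$ and
\[
\cK=\{T\in\cE\mid T(M)_1\text{ is relatively compact in }L^2M\}.
\]
Clearly $\cK$ is a closed left ideal of $\cE$. Each generator of $\cE$ maps
$(M)_1$ into a multiple of itself, so $\cK$ is also a right ideal, and hence is
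self-adjoint. Let $\cN$ be the norm closed span of $\B(L^2M)\cK$ and
$\cK\B(L^2M)$. It is a self-adjoint $\cE$-bimodule. We write $S\equiv T$ when
$S-T\in\cN$.

\begin{lem}\label{lem:N}
\leavevmode
\begin{enumerate}
\item $\cN\subset\K^{\infty,1}(M)$, and so $\cN\subset\bS(M)$.
\item A state on $\B(L^2M)$ that vanishes on $\cK$ vanishes on $\cN$.
\item If $D,S\colon L^2M\to\cH'$ are bounded operators into a Hilbert space and
$D^*D\in\cK$, then $S^*D\in\cN$.
\item If $M_i$ is mixing, then $v_i^*\pi_i(g)v_i\in e_i\pi_0(g)e_i+\cK$ for all
$g\in\cU(M)\times\cU(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $T\in\B(L^2M)\cK$ the set $T(M)_1$ is relatively compact, so
$\|T-QT\|_{\infty,1}\to0$ as finite rank projections $Q$ increase to $1$. The
first inclusion follows since $\K^{\infty,1}(M)$ is self-adjoint and norm
closed. The second follows since $\cN$ is a $JMJ$-bimodule.

(2) This is the Cauchy--Schwarz inequality.

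(3) For an approximate unit $(u_\alpha)$ of $\cK$ we have
$\|D-Du_\alpha\|^2=\|(1-u_\alpha)D^*D(1-u_\alpha)\|\to0$. So
$S^*D=\lim S^*Du_\alpha\in\cN$.

(4) Let $g=(u,w)$, $u_0=u-E_i(u)$ and $w_0=w-E_i(w)$. By \eqref{eq:v}, the
operator $e_i\pi_0(g)e_i-v_i^*\pi_i(g)v_i$ lies in $\cE$ and sends $x\in M$ to
$E_i(u_0E_i(x)w_0^*)$. By mixing, $a\mapsto E_i(u_0aw_0^*)$ is continuous from
the weakly compact metrizable ball $(M_i)_1$ to $L^2M$, so its image is compact.
\end{proof}

\subsection{Relative biexactness}

In this subsection $M=L\Gamma$ and $M_i=L\Lambda_i$. Let
$I\subset\ell^\infty\Gamma$ be the closed ideal generated by the indicator
functions of the sets $s\Lambda_it$, and let $\bS_I(\Gamma)$ consist of those
$f\in\ell^\infty\Gamma$ that agree modulo $I$ with each of their right
translates. As in \cite{DKE24}, $\Gamma$ is \emph{biexact relative to} the
$\Lambda_i$ if its left action on $\bS_I(\Gamma)/I$ is topologically amenable;
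see also \cite[Chapter 15]{BO08}. In that case the full crossed product
$(\bS_I(\Gamma)/I)\rtimes\Gamma$ is nuclear \cite[Theorem 4.3.4]{BO08}, and so
its second dual is injective \cite{EL77}.

\begin{prop}\label{prop:biexact}
Suppose that $\Gamma$ is biexact relative to $\Lambda_1,\dots,\Lambda_n$. If
$\psi$ is an $A$-state on $\bS_\X(M)$ that vanishes on $\X$, then $\psi|_M$
extends to an $A$-state on $\B(L^2M)$.
\end{prop}

\begin{proof}
Let $z\in\cZ(A)$ be the support of the normal trace $\psi|_A$. For $T\ge0$ in
$\bS_\X(M)$ and $b\ge0$ in $Az$ we have
$0\le\psi(b^{1/2}Tb^{1/2})=\psi(bT)\le\|T\|\psi(b)$. So the formula
\[
\psi(bE(T))=\psi(bT)\qquad(b\in Az)
\]
defines a map $E\colon\bS_\X(M)\to Az$. It is u.c.p., since
$\sum\psi(b_k^*E(T_{kl})b_l)=\sum\psi(b_k^*T_{kl}b_l)$ for $b_k\in Az$. It is
normal on $M$, vanishes on $\X$, and satisfies $\psi\circ E=\psi$ and $E(a)=az$
for $a\in A$.

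Let $C$ and $C_0$ be the closed spans of $\bS_I(\Gamma)\lambda(\Gamma)$ and
$I\lambda(\Gamma)$ in $\B(\ell^2\Gamma)$, so that $C_0$ is an ideal in the
C$^*$-algebra $C$. The indicator function of $s\Lambda_it$ has the form
$\pi_0(g)e_i\pi_0(g)^*$, whence $I\subset\X$ and $C_0\subset\X$. Also
$[f,J\lambda_tJ]\in\X$ for $f\in\bS_I(\Gamma)$ and $t\in\Gamma$, whence
$C\subset\bS_\X(M)$. The algebra $C/C_0$ is a quotient of
$(\bS_I(\Gamma)/I)\rtimes\Gamma$, so $R=(C/C_0)^{**}$ is injective. The map
$E|_C$ induces a normal u.c.p.\ map $\bar E\colon R\to Az$.

Let $q\colon C^*_\lambda(\Gamma)^{**}\to R$ and
$r\colon C^*_\lambda(\Gamma)^{**}\to M$ be the canonical normal
$*$-homomorphisms. Then $\bar E\circ q=E\circ r$, because both sides are normal
and they agree on $C^*_\lambda(\Gamma)$. The map $r$ is an isomorphism from a
direct summand onto $M$; call its inverse $j$. By injectivity of $R$, the
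$*$-homomorphism $q\circ j$ extends to a contractive c.p.\ map
$\Theta\colon\B(L^2M)\to R$. Now $\bar E\circ\Theta$ extends $E|_M$, so $A$ lies
in its multiplicative domain. Hence $\psi\circ\bar E\circ\Theta$ is an $A$-state
extending $\psi|_M$.
\end{proof}

\section{The upgrading theorem}

In this section $M_1,\dots,M_n\subset M$ are mixing. The first proposition is
the heart of the proof.

\begin{prop}\label{prop:maps}
For each countable subgroup $G<\cU(M)$ there are c.p.\ maps
$\Phi_i\colon\B(\cH_i)\to\B(L^2M)$, $0\le i\le n$, with
$\sum_{i=0}^n\Phi_i(1)=1$ and the following properties.
\begin{itemize}
\item[(a)] $\Phi_i(T\pi_i(g))\equiv\Phi_i(T)\pi_0(g)$ and
$\Phi_i(\pi_i(g)T)\equiv\pi_0(g)\Phi_i(T)$ for all $T\in\B(\cH_i)$ and
$g\in G\times G$.
\item[(b)] $\Phi_0(Te_j)\equiv0$ for all $T\in\B(L^2M)$ and $1\le j\le n$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\cH=\bigoplus_{i=0}^n\cH_i$ and $\pi=\bigoplus_{i=0}^n\pi_i$. View each
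$\B(\cH_i)$ as a corner of $\B(\cH)$, so that $e_j\in\B(\cH_0)\subset\B(\cH)$.
Let $F\subset\B(\cH)$ be the separable operator system spanned by
$\pi(G\times G)$ and $e_1,\dots,e_n$. Below, $g$ ranges over $G\times G$.

\smallskip\noindent\emph{Step 1: moving operators to $\cH_i$.}
Let $1\le i\le n$. Given a finite sum $k=\sum_l\pi_0(g_l)e_ic_l$ with
$g_l\in G\times G$ and $c_l\in\cE$, put
\[
\tilde k=\sum_l\pi_i(g_l)v_ic_l\colon L^2M\to\cH_i .
\]
Expanding and applying Lemma~\ref{lem:N}(4) to each $g_l^{-1}gg_{l'}$ gives
\begin{equation}\label{eq:tilde}
\tilde k^*\pi_i(g)\tilde k\in k^*\pi_0(g)k+\cK .
\end{equation}
In the separable algebra $C^*(\pi_0(G\times G),e_i)$, every word that contains
$e_i$ has the form $\pi_0(g)e_ic$. So the ideal generated by $e_i$ has a dense
subspace consisting of such sums $k$. By Theorem~\ref{thm:arveson}(1), we can
choose contractions $k_{i,m}$ of this form such that, as $m\to\infty$,
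\begin{equation}\label{eq:qc}
\|[k_{i,m},\pi_0(g)]\|\to0\ \text{ for all }g,\qquad\|k_{i,m}^*e_i-e_i\|\to0 .
\end{equation}

\smallskip\noindent\emph{Step 2: an approximate solution.}
Fix $\varepsilon>0$. Define $W_m\colon L^2M\to\cH$ and u.c.p.\ maps
$\Psi_m\colon\B(\cH)\to\B(L^2M)$ by
\begin{gather*}
W_m\xi=(\varepsilon^{1/2}\xi,\tilde k_{1,m}\xi,\dots,\tilde k_{n,m}\xi),\qquad
s_m=W_m^*W_m\ge\varepsilon,\\
\Psi_m(T)=s_m^{-1/2}W_m^*TW_ms_m^{-1/2}.
\end{gather*}
By \eqref{eq:tilde} we have $s_m\in\cE$ and $\Psi_m(F)\subset\cE$. For the rest
of this step we compute in $\cE/\cK$, where
\[
W_m^*\pi(g)W_m=\varepsilon\pi_0(g)+\sum_ik_{i,m}^*\pi_0(g)k_{i,m},\qquad
s_m=\varepsilon+\sum_ik_{i,m}^*k_{i,m}.
\]
By \eqref{eq:qc}, $W_m^*\pi(g)W_m-s_m\pi_0(g)\to0$ and $[s_m,\pi_0(g)]\to0$.
Since $\varepsilon\le s_m\le\varepsilon+n$, also
$[s_m^{-1/2},\pi_0(g)]\to0$. Therefore
\[
\|\Psi_m(\pi(g))-\pi_0(g)\|\to0 .
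\]
Next, $k_{i,m}^*k_{i,m}\le s_m$ gives $\|s_m^{-1/2}k_{i,m}^*\|\le1$. By
\eqref{eq:qc} again, $\limsup_m\|s_m^{-1/2}e_i\|\le1$, and so
\[
\limsup_m\|\Psi_m(e_i)\|
=\varepsilon\limsup_m\|s_m^{-1/2}e_i\|^2\le\varepsilon .
\]

\smallskip\noindent\emph{Step 3: an exact solution.}
Letting $\varepsilon\to0$ and diagonalizing, we obtain liftable u.c.p.\ maps
$F\to\cE/\cK$ that converge in point-norm to a map with
$\pi(g)\mapsto\pi_0(g)$ and $e_j\mapsto0$. By Theorem~\ref{thm:arveson}(2) the
limit has a u.c.p.\ lift. Extend the lift, by Arveson's extension theorem, to a
u.c.p.\ map $\Phi\colon\B(\cH)\to\B(L^2M)$. Then
\[
\Phi(\pi(g))-\pi_0(g)\in\cK,\qquad\Phi(e_j)\in\cK .
\]
Take a Stinespring dilation $\Phi=V^*\sigma(\cdot)V$, and put
$D=\sigma(\pi(g))V-V\pi_0(g)$ and $D'=\sigma(e_j)V$. Both
\[
D^*D=2-\Phi(\pi(g))^*\pi_0(g)-\pi_0(g)^*\Phi(\pi(g))\quad\text{and}\quad
{D'}^*D'=\Phi(e_j)
\]
lie in $\cK$. By Lemma~\ref{lem:N}(3), for every $T\in\B(\cH)$,
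\[
\Phi(T\pi(g))-\Phi(T)\pi_0(g)=V^*\sigma(T)D\equiv0,\qquad
\Phi(Te_j)=V^*\sigma(T)D'\equiv0 .
\]
Let $\Phi_i$ be the restriction of $\Phi$ to $\B(\cH_i)$. This gives (b) and the
first half of (a). The second half follows by taking adjoints.
\end{proof}

\begin{prop}\label{prop:states}
Let $\varphi$ be an $A$-state on $\bS(M)$. Then there is an $A$-state $\psi$,
dominated on $M$ by a multiple of $\varphi$, which either is defined on one of
the algebras $\langle M,e_i\rangle$, or is defined on $\bS_\X(M)$ and vanishes
on $\X$.
\end{prop}

\begin{proof}
Extend $\varphi$ to a state on $\B(L^2M)$. It is enough to find a nonzero
$A$-central positive functional $\psi$ of one of the two kinds with
$\psi\le\varphi$ on $M_+$. Indeed, domination forces $\psi$ to be normal on $M$
and to vanish on $1-p$, and we can then normalize.

\smallskip\noindent\emph{Case 1: $\varphi$ does not vanish on $\cK$.}
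Let $(u_\alpha)$ be a quasicentral approximate unit for $\cK\subset\cE$, and let
$\psi$ be a weak$^*$ limit point of the functionals
$T\mapsto\varphi(u_\alpha Tu_\alpha)$ on $\B(L^2M)$. It is nonzero because it
agrees with $\varphi$ on $\cK$. It is $A$-central by quasicentrality, because
$u_\alpha Tu_\alpha\in\cN\subset\bS(M)$. For $x\in M_+$ we have
$\|u_\alpha xu_\alpha-x^{1/2}u_\alpha^2x^{1/2}\|\to0$, so
$\psi(x)\le\varphi(x)$. Now restrict $\psi$ to $\langle M,e_1\rangle$.

\smallskip\noindent\emph{Case 2: $\varphi$ vanishes on $\cK$.}
Then $\varphi$ vanishes on $\cN$, by Lemma~\ref{lem:N}(2). Fix a countable
subgroup $G_0<\cU(M)$ that generates $M$. The countable subgroups $G<\cU(M)$
containing $G_0$ form a directed set. Let $\Phi_i^G$ be the maps given by
Proposition~\ref{prop:maps}. Countably many statements that each hold for all
large $G$ also hold simultaneously for all large $G$. Since $M$ is spanned by
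its unitaries, (a) applies to the left and right actions of any given element of
$M$ once $G$ is large. Each $K\in\X$ is a norm limit of a sequence of finite
sums of operators $Te_jxJyJ$. So (a) and (b) give
\begin{equation}\label{eq:killX}
\text{for each }K\in\X,\quad\Phi_0^G(K)\in\cN\ \text{ for all large }G .
\end{equation}
Put $\cS_0=\bS_\X(M)\subset\B(\cH_0)$. For $i\ge1$ put
$\cS_i=\langle M,e_i\rangle$, acting on $\cH_i$ by left multiplication.

\smallskip\noindent\textbf{Claim.} \emph{If $T\in\cS_i$, then
$\Phi_i^G(T)\in\bS(M)$ for all large $G$.}

\smallskip
It suffices to fix $w\in G_0$ and show that
$[\Phi_i^G(T),JwJ]\in\K^{\infty,1}(M)$ for all large $G$. By (a), this
commutator is congruent to $\Phi_i^G(K)$, where $K=[T,\pi_i(1,w)]$. If $i\ge1$,
then $K=0$. If $i=0$, then $K\in\K^{\infty,1}_\X(M)$, and we take projections
$q_m$ as in Lemma~\ref{lem:GT}. By (a) and \eqref{eq:killX}, all large $G$
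satisfy
\[
P_{q_m}\Phi_0^G(K)P_{q_m}\equiv\Phi_0^G(P_{q_m}KP_{q_m})\equiv0
\quad\text{for every }m .
\]
By \eqref{eq:est} the left side tends to $\Phi_0^G(K)$ in
$\|\cdot\|_{\infty,1}$. Since $\cN\subset\K^{\infty,1}(M)$, the claim follows.

\smallskip
Take an ultrafilter on our directed set that contains all tails, and define
positive functionals on $\cS_i$ by $\psi_i=\lim_G\varphi\circ\Phi_i^G$. For
$a\in A$ and $T\in\cS_i$, property (a) and the claim give
\[
\psi_i(aT)=\lim_G\varphi\big(a\,\Phi_i^G(T)\big)
=\lim_G\varphi\big(\Phi_i^G(T)\,a\big)=\psi_i(Ta).
\]
For $x\in M$, property (a) gives
\[
\sum_{i=0}^n\psi_i(x)=\lim_G\varphi\Big(\sum_{i=0}^n\Phi_i^G(1)\,x\Big)
=\varphi(x).
\]
So every $\psi_i$ is dominated by $\varphi$ on $M_+$, and some $\psi_i$ is
nonzero. Finally, $\psi_0$ vanishes on $\X$ by \eqref{eq:killX}.
\end{proof}

A maximality argument now gives a statement that covers both main theorems.

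\begin{thm}\label{thm:general}
Suppose that whenever $\psi$ is an $A$-state on $\bS_\X(M)$ vanishing on $\X$,
the restriction $\psi|_M$ extends to an $A$-state on $\B(L^2M)$. Then the
conclusion of Theorem~\ref{thm:upgrade} holds.
\end{thm}

\begin{proof}
Write $Z=\cZ(A'\cap pMp)$, and note that $\cZ(A)\subset Z$. Let $z_i\in Z$ be
the supremum of the supports of $\psi|_Z$, where $\psi$ ranges over the
$A$-states on $\langle M,e_i\rangle$. If $z_i\ne0$, then it is the support of
one such state $\psi$, as we may take a countable convex combination. For a
nonzero projection $f\le z_i$ in $Z$, the functional $\psi(f\cdot f)/\psi(f)$ is
an $Af$-state that is faithful on $Zf=\cZ((Af)'\cap fMf)$. So $Af$ is amenable
relative to $M_i$ inside $M$, by Section~\ref{sec:relamen}.

Let $z=p-\bigvee_iz_i$, and let $f_0\in\cZ(A)$ be the support of $E_A(z)$, where
$E_A\colon pMp\to A$ is the trace preserving expectation. Then $z\le f_0$, so
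$p-f_0\le\bigvee_iz_i$. We may therefore write $p-f_0=f_1+\dots+f_n$ with
projections $f_i\le z_i$ in $Z$. It remains to show that $B=Af_0$ is properly
proximal.

Suppose instead that $\mu$ is a $B$-central state on $\bS(B)$ that is normal on
$B$. The inclusion $\iota\colon L^2B\to L^2M$ intertwines the left actions of
$A$ and the right actions of $B$. Compression by $\iota$ preserves compact
operators and is $\|\cdot\|_{\infty,1}$-continuous, so it maps $\bS(M)$ into
$\bS(B)$. Thus
\[
\varphi(T)=\mu(\iota^*zTz\iota)
\]
is an $A$-central positive functional on $\bS(M)$. On $M$ it equals
$x\mapsto\mu(E_A(zxz))$, so it is normal there and $\varphi(1-z)=0$. It is
nonzero because $E_A(z)$ has full support in $B$. After normalizing $\varphi$,
Proposition~\ref{prop:states} and the hypothesis give an $A$-state $\psi$ on
some $\langle M,e_i\rangle$ with $\psi(z)=1$. But $\psi(z_i)=1$ by the
definition of $z_i$, and $zz_i=0$. This is a contradiction.
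\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:upgrade}]
By assumption $\bS_\X(M)$ has no $A$-state, so Theorem~\ref{thm:general}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inclusions $L\Lambda_i\subset L\Gamma$ are mixing by
Lemma~\ref{lem:mixing}(2), and Proposition~\ref{prop:biexact} verifies the
hypothesis of Theorem~\ref{thm:general}. Take $p=1-f_0$ and $p_i=f_i$.
\end{proof}

\begin{rem}\label{rem:noGT}
Theorem~\ref{thm:main} does not require Grothendieck's inequality. In
Propositions~\ref{prop:biexact} and~\ref{prop:states} and in
Theorem~\ref{thm:general}, replace $\bS_\X(M)$ by
\[
\{T\in\B(\ell^2\Gamma)\mid[T,J\lambda_tJ]\in\X\text{ for all }t\in\Gamma\}.
\]
This is again a closed operator system and $M$-bimodule containing $M$, $\X$ and
$C$. With $G_0=\lambda(\Gamma)$, the claim in the proof of
Proposition~\ref{prop:states} then follows directly from \eqref{eq:killX}, and
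Lemma~\ref{lem:GT} is not used.
\end{rem}

\begin{thebibliography}{DKEP23}

\bibitem[Arv77]{Arv77}
W.~Arveson, \emph{Notes on extensions of C$^*$-algebras}, Duke Math. J.
\textbf{44} (1977), 329--355.

\bibitem[BC15]{BC15}
R.~Boutonnet and A.~Carderi, \emph{Maximal amenable von Neumann subalgebras
arising from maximal amenable subgroups}, Geom. Funct. Anal. \textbf{25} (2015),
1688--1705.

\bibitem[BC17]{BC17}
R.~Boutonnet and A.~Carderi, \emph{Maximal amenable subalgebras of von Neumann
algebras associated with hyperbolic groups}, Math. Ann. \textbf{367} (2017),
1199--1216.

\bibitem[BIP21]{BIP21}
R.~Boutonnet, A.~Ioana, and J.~Peterson, \emph{Properly proximal groups and
their von Neumann algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{54}
(2021), 445--482.

\bibitem[BO08]{BO08}
N.~P. Brown and N.~Ozawa, \emph{C$^*$-algebras and finite-dimensional
approximations}, Graduate Studies in Mathematics, vol.~88, Amer. Math. Soc.,
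Providence, RI, 2008.

\bibitem[DKE24]{DKE24}
C.~Ding and S.~Kunnawalkam Elayavalli, \emph{Structure of relatively biexact
group von Neumann algebras}, Comm. Math. Phys. \textbf{405} (2024). Theorem
numbers refer to arXiv:2211.05298.

\bibitem[DKEP23]{DKEP23}
C.~Ding, S.~Kunnawalkam Elayavalli, and J.~Peterson, \emph{Properly proximal von
Neumann algebras}, Duke Math. J. \textbf{172} (2023), 2821--2894.

\bibitem[EL77]{EL77}
E.~G. Effros and E.~C. Lance, \emph{Tensor products of operator algebras}, Adv.
Math. \textbf{25} (1977), 1--34.

\bibitem[Haa85]{Haa85}
U.~Haagerup, \emph{The Grothendieck inequality for bilinear forms on
C$^*$-algebras}, Adv. Math. \textbf{56} (1985), 93--116.

\bibitem[KEY26]{KEY26}
S.~Kunnawalkam Elayavalli and Z.~Yang, \emph{Relative biexactness and mixing in
von Neumann algebras}, 2026, arXiv:2606.11571.

\bibitem[OP10]{OP10}
N.~Ozawa and S.~Popa, \emph{On a class of II$_1$ factors with at most one Cartan
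subalgebra}, Ann. of Math. (2) \textbf{172} (2010), 713--749.

\bibitem[Oza10]{Oza10}
N.~Ozawa, \emph{A comment on free group factors}, Noncommutative harmonic
analysis with applications to probability II, Banach Center Publ., vol.~89,
2010, pp.~241--245.

\bibitem[TY25]{TY25}
K.~Toyosawa and Z.~Yang, \emph{On relative biexactness of amalgamated free
product von Neumann algebras}, 2025, arXiv:2505.19508.

\end{thebibliography}

\end{document}
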